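# Distinct Levels and Level Spacings in Spin Chains of Haldane–Shastry Type

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the levels of the $su(m)$ Haldane–Shastry chain are equally spaced outside two narrow edges, and we determine their number to second order. The spacing law proposed by Barba, Finkel, González-López and Rodríguez follows. For the Frahm–Inozemtsev chain we obtain the number of levels and the spacing law for every value of the parameter. At irrational values the spacings obey a three-gap theorem.

## §1. Introduction

The Haldane–Shastry (HS) chain [1,2] is an integrable spin chain with Yangian symmetry and an explicit formula for its eigenvalues [3,4]. The formula has exponentially many terms, and it does not say which numbers occur among them. Here we answer this question for long chains, apart from a small set at the two ends of the spectrum.

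The question comes from quantum chaos. Berry and Tabor [5] predicted Poisson statistics for the levels of a generic integrable system. Finkel and González-López [6] found numerically that the HS chain is an exception. Barba, Finkel, González-López and Rodríguez [7] proposed that its cumulative spacing distribution is instead

$$P(\xi)\simeq 1-\frac{2}{\sqrt\pi\,\xi_*}\sqrt{\log(\xi_*/\xi)}, \tag{1.1}$$

with an explicit scale $\xi_*$. Their derivation has two main inputs. The first, that the level density is Gaussian, was proved in [8]. The second is that, away from the tails, consecutive levels differ by $1$ for an even number $N$ of sites and by $2$ for odd $N$. This was observed for $m^N\le 2^{28}$, and we know of no proof. A central limit theorem cannot supply one, because the Gaussian has width of order $N^{5/2}$.

The number $\ell_N$ of distinct levels was bounded by a power of $N$ in [9], and computed there for $m=2$, $N\le50$. For the hyperbolic chain of Frahm and Inozemtsev (FI) [10], the computations of [11] indicate that (1.1) holds when the parameter is a rational number with small denominator, and fails for generic values.

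We prove the equal spacing and (1.1) for every $m$, and we count the missing levels. For spin $1/2$ the result is

$$\ell_N=\begin{cases}\dfrac{N^3}{12}-\dfrac{1+3\sqrt3+8\sqrt2}{12}\,N^{3/2}+O(N^{4/3}),&N\text{ even},\\[3mm] \dfrac{N^3}{24}-\dfrac{2+\sqrt2}{6}\,N^{3/2}+O(N^{4/3}),&N\text{ odd}.\end{cases}\tag{1.2}$$

For general $m$ the second coefficient is expressed by the conformal weights of the level one $\widehat{sl}_m$ modules. For the FI chain with irrational parameter we find $\ell_N\sim(1-1/m)^2N^5/60$, and (1.1) is replaced by a mixture of at most three such laws.

Two ideas are used. First, we reserve a short piece of the chain on which any small error can be corrected exactly. This is the absorption idea of additive combinatorics, and our construction uses Prouhet's products. Second, near the top of the spectrum we cut a sequence of local energies into periodic blocks and record the defects between them. This is the spinon picture of [13]. Its form for local energies is due to [14] for $sl_2$ and to [15] for $sl_m$.

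Section 2 recalls the eigenvalue formula. Section 3 treats the joint spectrum of finitely many conserved charges, and section 4 the two edges. The levels are counted in section 5, and their spacings are studied in section 6.

## §2. Motifs and the spectrum

Fix $m\ge2$. On $(\mathbf C^m)^{\otimes N}$ consider

$$H=\sum_{i<j}J_{ij}(1-P_{ij}),$$

where $P_{ij}$ exchanges two factors. The couplings and the *dispersion* $\varepsilon$ of the two chains are

$$\begin{aligned}\text{HS:}\quad&J_{ij}=\tfrac12\sin^{-2}\bigl(\pi(i-j)/N\bigr),&&\varepsilon(j)=j(N-j),\\ \text{FI:}\quad&J_{ij}=\tfrac12\sinh^{-2}(\zeta_i-\zeta_j),&&\varepsilon(j)=j(j+\alpha-1).\end{aligned}$$

Here $\alpha>0$ is fixed, and the $e^{2\zeta_i}$ are the zeros of the Laguerre polynomial $L_N^{\alpha-1}$. For $S\subset\{1,\dots,N-1\}$ put $E(S)=\sum_{j\in S}\varepsilon(j)$.

The next theorem is all that we use about $H$. It is due to [3,4,11,12], and is stated in this form in [9, §2].

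**Theorem 2.1.** *The eigenvalues of $H$, with multiplicity, are the numbers*

$$E(\{j\mid v_j>v_{j+1}\}),\qquad v\in\{1,\dots,m\}^N .$$

Thus the local energy of the $j$-th bond is $1$ if $v_j>v_{j+1}$ and $0$ otherwise. A subset of $\{1,\dots,N-1\}$ is a *motif* if it contains no $m$ consecutive integers. Every set in Theorem 2.1 is a motif. Every motif $S$ occurs: take $v_1=m$, and let $v_{j+1}$ be $v_j-1$ for $j\in S$ and $m$ otherwise.

So the *levels* are the distinct values of $E$ on motifs. We denote their number by $\ell_N$, and set

$$\theta=1-\frac1m,\qquad g=\begin{cases}1,&N\text{ even},\\2,&N\text{ odd}.\end{cases}$$

All HS levels are multiples of $g$.

**Remark 2.2.** For the supersymmetric HS chains, with at least one bosonic and one fermionic state, the levels are the numbers $E(S)$ for all subsets $S$ [9,12]. We include this case as $m=\infty$, $\theta=1$, except in Theorem 6.2. Changing the sign of $H$ only reflects the spectrum.

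**Main Problem.** *Determine the set of levels, its cardinality and its spacings as $N\to\infty$.*

Throughout, $N$ is large. Implied constants may depend on $m$, $\alpha$ and the integer $r$ below.

## §3. Joint spectrum of the charges

Fix $r\ge1$. The *charges* of a finite set $S$ of positive integers are

$$I_d(S)=\sum_{j\in S}\binom jd,\qquad I(S)=(I_1(S),\dots,I_r(S))\in\mathbf Z^r .$$

Any polynomial dispersion of degree at most $r$ that vanishes at $0$ gives a linear combination of them. In particular,

$$E=(N-1)I_1-2I_2\quad\text{(HS)},\qquad E=\alpha I_1+2I_2\quad\text{(FI)}.\tag{3.1}$$

Call a set *sparse* if it contains no two consecutive integers.

**Lemma 3.1.** *There is $c_0>0$ with the following property. For every large $L$ there is a sparse set $B\subset[1,L]$ such that, for each $u\in\mathbf Z^r$ with $|u_d|\le c_0L^{d+1}$ for all $d$, some sparse $B'\subset[1,L]$ satisfies $I(B')=I(B)+u$.*

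*Proof.* (Step 1.) A *pattern of order $d$* is a polynomial $p=\sum p_jx^j$ with coefficients in $\{0,\pm1\}$ and sparse support, which is divisible by $(x-1)^d$. Put $I_e(p)=\sum_jp_j\binom je$, so that $p=\sum_eI_e(p)(x-1)^e$. Then $I_e(p)=0$ for $e<d$. We call $I_d(p)$ the *weight*. A translate $x^tp$ has the same order and weight.

For $b=2,3$, the product $\prod_{i=1}^d(x^{b^i}-1)$ is a pattern of order $d$ and weight $b^{d(d+1)/2}$. These two weights are coprime. A signed sum of widely separated translates therefore gives a pattern $p^{(d)}$ of order $d$ and weight $1$. The dilate $p^{(d)}(x^h)$ has weight $h^d$. Let $A$ bound the degrees and the numbers of terms of $p^{(1)},\dots,p^{(r)}$.

(Step 2.) Choose positive constants with

$$c_d(4A)^{-d}\ge c_0+3A(c_1+\dots+c_{d-1})\quad(1\le d\le r),\qquad c_1+\dots+c_r\le\frac1{20A^2}.\tag{3.2}$$

The first conditions can be met successively, and the last by a common rescaling.

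Let $2^J$ be the largest power of $2$ not exceeding $L/2A$. For each $d$ and each sign, take

- $2^d$ copies of $\pm p^{(d)}(x^{2^j})$ for each $0\le j<J$;
- $\lceil c_dL\rceil$ copies of $\pm p^{(d)}(x^{2^J})$.

For large $L$ this gives at most $3c_dL$ patterns of order $d$.

Translate the patterns one at a time by integers $t\in[1,L/2]$, keeping different supports at distance at least $2$. A point already placed excludes at most $3A$ values of $t$. So at most $9A^2(c_1+\dots+c_r)L\le 0.45L$ values are excluded, and the process can be completed. The union of the supports is a sparse subset of $[1,L]$.

Let $B$ be the set of points carrying a coefficient $-1$. To *switch* a pattern $p$ is to replace its negative points by its positive points. This keeps the set sparse and adds $I(p)$ to the charges.

(Step 3.) Use expansion in base $2^d$. Switches of order $d$ can add to $I_d$ any integer of absolute value at most $c_dL2^{Jd}$, and this bound is at least $c_d(4A)^{-d}L^{d+1}$. They leave $I_e$ unchanged for $e<d$, and change it by at most $3Ac_dL^{e+1}$ for $e>d$. By (3.2) we can give $I_1,\dots,I_r$ their required values, in this order. $\square$

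Define the convex body

$$\Omega=\Bigl\{\Bigl(\int_0^1\frac{x^d}{d!}f(x)\,dx\Bigr)_{1\le d\le r}\ \Big|\ 0\le f\le\theta\Bigr\}\subset\mathbf R^r ,$$

and write $\hat u=(u_d/N^{d+1})_{1\le d\le r}$.

**Theorem 3.2.**

*1) For every motif $S$, the point $\hat I(S)$ is within $O(1/N)$ of $\Omega$.*

*2) Let $\Omega'$ be a compact subset of the interior of $\Omega$. For large $N$, every $u\in\mathbf Z^r$ with $\hat u\in\Omega'$ equals $I(S)$ for some motif $S$.*

*3) The number of values of $I$ on motifs is asymptotic to*

$$\theta^r\,N^{r(r+3)/2}\prod_{d=1}^r\frac1{(d+1)!}\prod_{1\le d<e\le r}\frac{e-d}{d+e+2}.$$

*Proof.* 1) Cut the integers into blocks of length $m$, or of length $1$ if $m=\infty$. The density of $S$ in each block is at most $\theta$. Take the corresponding step function as $f$. The error in $I_d$ is $O(N^d)$.

2) Let $\Omega_\delta$ be defined as $\Omega$, with the extra condition that $f=0$ on $[0,2\delta]$. Take $B$ from Lemma 3.1 with $L=\lfloor\delta N\rfloor$. The convex sets $\Omega_\delta$ tend to $\Omega$ as $\delta\to0$, and $\hat I(B)=O(\delta^2)$. So we can fix $\delta$, depending only on $\Omega'$, such that $\hat u-\hat I(B)\in\Omega_\delta$. Let $f$ represent this point, and put

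$$F(j)=N\int_0^{j/N}f,\qquad T=\{1\le j<N\mid\lfloor F(j)\rfloor>\lfloor F(j-1)\rfloor\}.$$

Then $T\subset(2\delta N,N)$. It is a motif, since $F(j+m)-F(j)\le m-1$ when $m$ is finite. Its counting function differs from $F$ by $O(1)$, so partial summation gives

$$u_d-I_d(B)-I_d(T)=O(N^d).$$

For large $N$ this is smaller than $c_0L^{d+1}$. Lemma 3.1 now gives a motif $B'\cup T$ with charges $u$.

3) By 1) and 2), the number is asymptotic to $N^{r(r+3)/2}\operatorname{vol}\Omega$. The volume of a Minkowski sum of segments is the sum of the absolute determinants of its $r$-element subfamilies. Passing to the limit,

$$\operatorname{vol}\Omega=\theta^r\int_{0<x_1<\dots<x_r<1}\det\bigl(x_i^d/d!\bigr)\,dx .$$

By de Bruijn's formula [17] and Schur's Pfaffian, the integral of $\det(x_i^{a_d-1})$ over this simplex is

$$\prod_d\frac1{a_d}\prod_{d<e}\frac{a_e-a_d}{a_e+a_d}.$$

Take $a_d=d+1$. $\square$

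**Example 3.3.** Let $r=2$ and fix the second coordinate at $\rho\theta/6$, where $0\le\rho\le1$. The first coordinate is extremal when $f/\theta$ is the indicator of an initial or a final interval. Its range is therefore

$$\Bigl[\tfrac\theta2\bigl(1-(1-\rho)^{2/3}\bigr),\ \tfrac\theta2\rho^{2/3}\Bigr].\tag{3.3}$$

Integrating the length of (3.3) gives $\operatorname{vol}\Omega=\theta^2/60$, in agreement with 3).

## §4. Bands at the edges

In this section $\varepsilon(j)=j(N-j)$. We begin with the upper edge, for finite $m$.

The complement of a motif in $\{0,\dots,N\}$ is a sequence $0=z_0<z_1<\dots<z_n=N$ with steps $b_i=z_i-z_{i-1}\le m$. For any increasing sequence of integers starting at $0$ with steps at most $m$, put

$$w_i=m-b_i,\qquad x_i=\tfrac12(z_{i-1}+z_i).$$

A step with $w_i>0$ is called a *defect*.

**Lemma 4.1.** *For every polynomial $\varphi$ of degree at most two,*

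$$m\sum_{i=1}^n\frac{\varphi(z_{i-1})+\varphi(z_i)}2=\int_0^{z_n}\varphi+\frac{m^2\varphi''}{12}z_n+\sum_{i=1}^nw_i\Bigl(\varphi(x_i)-\frac{\varphi''}{24}\,b_i(2m-b_i)\Bigr).$$

*Proof.* Consider one step, of length $b$ and midpoint $x$. The average of the two end values is $\varphi(x)+\varphi''b^2/8$, and the integral is $b\varphi(x)+\varphi''b^3/24$. Now use

$$3mb^2-b^3=2m^2b-(m-b)\,b\,(2m-b)$$

and sum over the steps. $\square$

Take $\varphi=\varepsilon$ and recall that $\sum_{j=1}^{N-1}\varepsilon(j)=(N^3-N)/6$. We get

$$E_*-E(S)=\frac1m\sum_iw_i\Bigl(\varepsilon(x_i)+\frac{b_i(2m-b_i)}{12}\Bigr),\qquad E_*=\frac\theta6N(N^2+m).\tag{4.1}$$

Only defects contribute to the sum, and each contributes a positive amount.

For $0\le a<m$, let $e_a$ be the energy of the periodic motif $\{j\mid j\not\equiv a \bmod m\}$. Let $a'\in[0,m)$ be the residue of $N-a$, and put

$$h_a=\frac{a(m-a)}{2m},\qquad t_a=h_a+h_{a'} .$$

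The $h_a$ are the conformal weights of the level one $\widehat{sl}_m$ modules. A periodic motif has defects only at the two ends, and (4.1) gives $E_*-e_a=Nt_a+O(1)$. In particular the highest level is $E_*-O(N)$.

Next consider a half-line. Let $Z_a=\{0\}\cup(a+m\mathbf Z_{\ge0})$. A *configuration of class $a$* is an infinite sequence $Z$ as above that differs from $Z_a$ in a finite set. Define

$$(k(Z),s(Z))=\sum_{z\in Z\setminus Z_a}(z,z^2)-\sum_{z\in Z_a\setminus Z}(z,z^2),$$

$$\kappa(Z)=\frac1m\sum_iw_ix_i,\qquad \tau(Z)=\frac1m\sum_iw_i\Bigl(x_i^2-\frac{b_i(2m-b_i)}{12}\Bigr).$$

The integers $k(Z)$ and $s(Z)$ have the same parity. If $z_n$ is a large common point of $Z$ and $Z_a$, then $z_{n-i}\ge z_n-im$, so $k(Z)\ge0$. Applying Lemma 4.1 up to this point, with $\varphi=z$ and $\varphi=z^2$, we find

$$k(Z)=\kappa(Z)-h_a,\qquad s(Z)=\tau(Z)-\tau(Z_a).\tag{4.2}$$

**Example 4.2.** Let $m=2$, $N=10$ and $S=\{1,4,6,9\}$, so that $E(S)=66$ and $E_*=85$. The complement is $\{0,2,3,5,7,8,10\}$. Its defects have midpoints $5/2$ and $15/2$, and each contributes $19/2$ to (4.1). From either end one sees the configuration $\{0,2,3,5,7,\dots\}$, continued with steps $2$. It has class $1$ and $(k,s)=(1,3)$. Here $e_1=80$, and indeed $66=80-2(10\cdot1-3)$.

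We treat the two edges together, with the following notation.

| | depth $Y$ of $E$ | $\lambda$ | classes $a$ | $e_a,\ t_a$ |
|---|---|---|---|---|
| lower edge | $E$ | $1$ | a single class | $0,\ 0$ |
| upper edge | $E_*-E$ | $m$ | $0,\dots,m-1$ | as above |

Let $Y_a$ be the depth of $e_a$. At both edges $Y_a=Nt_a+O(1)$.

**Proposition 4.3.** *If a level has depth $Y\le2N^{3/2}$, then $Y=Y_a+Nk-s$ for some class $a$ and integers $k\equiv s \bmod 2$ with*

$$0\le k\le4\sqrt N,\qquad -O(k+1)\le s\le\lambda k^2+O(k+1).$$

*Proof.* If $x$ is at distance $y$ from the nearer end of $[0,N]$, then $\varepsilon(x)=Ny-y^2\ge Ny/2$. At the lower edge, let $k$ and $s$ be the sums of $y$ and $y^2$ over the motif. The assertion follows.

At the upper edge, (4.1) shows that every defect is within $O(\sqrt N)$ of an end. In the middle, the complement is therefore a progression $a+m\mathbf Z$. Reading from the two ends, we obtain configurations of classes $a$ and $a'$. Let $k,s,\kappa,\tau$ be the sums of their invariants.

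By (4.1), $Y=N\kappa-\tau\ge N\kappa/2$. By (4.2), $Y=Y_a+Nk-s$ and $0\le k\le\kappa\le4\sqrt N$. Since the $w_i$ are nonnegative integers and $x_i\ge1/2$, we have $-m^2\kappa/6\le\tau\le m\kappa^2$. This gives the bounds on $s$. $\square$

Conversely, these bands are almost full. For unrestricted partitions, a statement of this kind about the sum of the squares of the parts appears in [16].

**Proposition 4.4.** *There is a constant $C$ with the following property, at either edge and for every class $a$. If $k\equiv s \bmod 2$ and*

$$C\le k<\frac N{2\lambda},\qquad Ck^{5/3}\le s\le\lambda k^2-Ck^{5/3},$$

*then $Y_a+Nk-s$ is the depth of a level.*

*Proof.* At the lower edge it suffices to find a sparse set with sum $k$ and sum of squares $s$. At the upper edge it suffices to find a configuration $Z$ of class $a$ with invariants $(k,s)$ that agrees with $Z_a$ beyond $2mk$. Then $\{1,\dots,N-1\}\setminus Z$ is a motif of energy $e_a-Nk+s$.

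(Step 1.) Put $n=\lceil k^{1/3}\rceil$ and $L=\lceil Dk^{1/3}\rceil$, where the constant $D$ will be fixed in Step 3. Take $B$ from Lemma 3.1 with $r=2$. Call $y\in\mathbf R^n$ *admissible* if

$$y_1\ge L+4\lambda,\qquad y_{i+1}-y_i\ge4\lambda .$$

At the lower edge, associate with $y$ the sparse set $B\cup\{\lfloor y_1\rfloor,\dots,\lfloor y_n\rfloor\}$.

At the upper edge, build $Z$ from right to left. Start far out in $a+m\mathbf Z$ and descend in steps of $m$. On first reaching a point $\le y_i$, make a single step of $m-1$. Stop at the last point $z^*$ greater than $L+1$, and add the integers of $[0,L+1]\setminus B$. All steps are at most $m$. Since $z^*\equiv a+n \bmod m$, the part of $Z$ in $[0,z^*]$ does not depend on $y$. The remaining defects have $w=1$, and the $i$-th is within $2m$ of $y_i$.

In both cases, using (4.2) in the second, the invariants are

$$k'=k_0+\frac1\lambda\sum y_i+O(n),\qquad s'=s_0+\frac1\lambda\sum y_i^2+O\Bigl(\sum y_i\Bigr).\tag{4.3}$$

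Here $k_0=O(L^2)$ and $s_0=O(L^3)$ do not depend on $y$. The implied constants in (4.3) do not depend on $D$.

(Step 2.) In this step constants may depend on $D$. The admissible $y$ with $\sum y_i=\lambda(k-k_0)$ form a convex set. For large $k$ it contains the following two points.

- An arithmetic progression of difference $4\lambda$. For it, $\sum y_i^2=O(k^{5/3})$.
- The point where $y_1,\dots,y_{n-1}$ are as small as possible. For it, $y_n=\lambda k-O(k^{2/3})$, and so $\sum y_i^2\ge\lambda^2k^2-O(k^{5/3})$.

If $C$ is large, some point on the segment between them has $\sum y_i^2=\lambda(s-s_0)$. All its coordinates are less than $2\lambda k$.

(Step 3.) For this point, (4.3) gives $k'-k=O(k^{1/3})$ and $s'-s=O(k)$, with constants independent of $D$. The two errors have the same parity. Replacing $B$ by $B'$ changes $(k',s')$ by $\pm(u_1,u_1+2u_2)$, the sign depending on the edge. Since $c_0L^3\ge c_0D^3k$, Lemma 3.1 removes both errors once $D$ is large. $\square$

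## §5. The number of levels

Let $\nu$ run over the possible parities of an HS level: $\nu=0$ for odd $N$, and $\nu=0,1$ for even $N$. For each edge define

$$T_\nu=\{\,t_a+k\mid a\text{ a class},\ k\in\mathbf Z,\ e_a+(N-1)k\equiv\nu \bmod 2\,\}\subset\mathbf R .$$

This set is nonempty and has period $2$. Let $\gamma$ run over the gaps between its consecutive points in one period, and put

$$\beta=\frac1{6\sqrt\lambda}\sum_\nu\sum_\gamma\gamma^{3/2}.\tag{5.1}$$

Write $\beta_-$ for the lower edge and $\beta_+$ for the upper. Then $\beta_-=1/3$ for odd $N$ and $\beta_-=2\sqrt2/3$ for even $N$. The number $\beta_+$ depends only on $m$ and on $N \bmod 4m$.

For $m=\infty$, complementation of motifs exchanges the two edges. In that case we put $E_*=(N^3-N)/6$ and $\beta_+=\beta_-$.

**Theorem 5.1.** *For the HS chain with $N$ large, every multiple of $g$ in $[2N^{3/2},\,E_*-2N^{3/2}]$ is a level. Moreover,*

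$$\ell_N=\frac{\theta N^3}{6g}-(\beta_-+\beta_+)N^{3/2}+O(N^{4/3}).$$

*Proof.* (Step 1.) Let $E\in g\mathbf Z$ have depth at least $N^{7/4}$ at both edges. Take $r=2$ and $L=\lceil(N/c_0)^{1/3}\rceil$ in Lemma 3.1. Then $E(B)=O(N^{5/3})$.

Delete from a motif of highest energy all its points in $[1,L+1]$. The remaining energy is $E_*-O(N^{5/3})$. Move the rightmost point to the right, one site at a time, and discard it when it reaches $N$. Repeat until no point is left. Each move produces a motif and changes the energy by less than $N$. So at some stage we have a motif $T\subset[L+2,N-1]$ with

$$|E-E(B)-E(T)|\le N.$$

This difference is a multiple of $g$. Hence it equals $(N-1)u_1-2u_2$ with $u_1\in\{0,1\}$ and $|u_2|\le N$. By (3.1) and Lemma 3.1, $E=E(B'\cup T)$ is a level.

(Step 2.) Let $E\in g\mathbf Z$ have depth $Y\in[2N^{3/2},N^{7/4}]$ at one edge. Fix a class $a$. Let $k$ be the least positive integer such that

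$$e_a+(N-1)k\equiv E \bmod 2,\qquad Y_a+Nk-Ck^{5/3}\ge Y.$$

Then $1.9\sqrt N\le k\le2N^{3/4}$. The integer $s=Y_a+Nk-Y$ has the parity of $k$. Comparison with $k-2$ gives

$$Ck^{5/3}\le s\le Ck^{5/3}+2N\le\lambda k^2-Ck^{5/3}.$$

So $E$ is a level by Proposition 4.4. This proves the first assertion.

(Step 3.) Fix an edge and a parity $\nu$. We count the integers of this parity, with depth in $[0,2N^{3/2}]$, that are not levels.

In Propositions 4.3 and 4.4, the pair $(a,k)$ gives levels of parity $e_a+(N-1)k$. Put $t=t_a+k$. For $k\le4\sqrt N$, the inner and the outer bounds for the band both agree with the interval of depths

$$[\,Nt-\lambda t^2,\ Nt\,]\tag{5.2}$$

up to $O(N^{5/6})$ at each end. There are $O(\sqrt N)$ such bands. So we may replace them by the intervals (5.2), for $t\in T_\nu$ with $0<t\le4\sqrt N$, at a total cost of $O(N^{4/3})$.

Both ends of (5.2) increase with $t$ in this range. If $t-\gamma$ and $t$ are consecutive in $T_\nu$, the uncovered length between $N(t-\gamma)$ and $Nt$ is therefore $(N\gamma-\lambda t^2)_+$. Summing over $t$ in one residue class modulo $2$ gives

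$$\frac12\int_0^\infty(N\gamma-\lambda t^2)_+\,dt+O(N)=\frac{(N\gamma)^{3/2}}{3\sqrt\lambda}+O(N).$$

Integers of parity $\nu$ have density $1/2$. So the edge misses $\beta N^{3/2}+O(N^{4/3})$ multiples of $g$.

Finally, $[0,E_*]$ contains all the levels, and it contains $\theta N^3/6g+O(N)$ multiples of $g$. $\square$

**Example 5.2.** Let $m=2$, so that $h_0=0$ and $h_1=1/4$. For odd $N$, the upper edge has $T_0=\frac14+\mathbf Z$, and $\beta_+=\sqrt2/6$. For even $N$ we have $t_0=0$ and $t_1=1/2$. Each $T_\nu$ then has gaps $1/2$ and $3/2$, and $\beta_+=(1+3\sqrt3)/12$. This proves (1.2). For $N=25$ its two terms give about $580$, and the exact value is $562$ [7].

**Theorem 5.3.** *Consider the FI chain.*

*1) Let $\alpha/2=p/q$ in lowest terms. For each $\delta>0$ and large $N$, every multiple of $2/q$ in $[\delta N^3,(\theta/3-\delta)N^3]$ is a level. Moreover $\ell_N\sim q\theta N^3/6$.*

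*2) If $\alpha$ is irrational, then $\ell_N\sim\theta^2N^5/60$.*

*Proof.* 1) By (3.1) and Theorem 3.2, the levels are multiples of $2/q$ between $0$ and $\theta N^3/3+O(N^2)$. Let $E$ be a multiple in the stated range, and put $\rho=3E/\theta N^3$.

The equation $\alpha u_1+2u_2=E$ has an integer solution for each $u_1$ in one residue class modulo $q$. Choose $u_1/N^2$ nearest to the midpoint of (3.3). Since $u_2/N^3=\rho\theta/6+O(1/N)$, the point $\hat u$ stays in a fixed compact subset of the interior of $\Omega$. So $E$ is a level by Theorem 3.2. Letting $\delta\to0$ gives the count.

2) Here $E$ determines $(I_1,I_2)$. Use part 3) of Theorem 3.2. $\square$

## §6. Level spacings

Write $E_1<\dots<E_\ell$ for the levels, where $\ell=\ell_N$. For the HS chain, and for the FI chain with rational $\alpha$, section 5 shows that almost all gaps $E_{i+1}-E_i$ are equal.

For irrational $\alpha$ we use the three-gap theorem [18]. It says that if $k$ runs over a finite interval of integers, then the gaps of the set $\{\alpha k\}+2\mathbf Z$ take at most three values.

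**Theorem 6.1.** *Consider the FI chain with irrational $\alpha$, and fix $n$. For all but $o(\ell_N)$ indices $i$, the $n$ gaps between $E_i,\dots,E_{i+n}$ take at most three values.*

*Proof.* Fix $\delta>0$ and cut the energy axis into intervals $J$ of length $\delta N^3$. For each $J$ that meets the spectrum, let $K_J$ be the smallest interval containing $I_1(S)$ for all motifs with $E(S)\in J$. Put

$$U=\bigcup_J\{u\in\mathbf Z^2\mid u_1\in K_J,\ \alpha u_1+2u_2\in J\}.$$

This set contains every $I(S)$.

Let $u$ belong to the part indexed by $J$. Join two points $I(S)$ that realize the ends of $K_J$ and have energy in $J$. On this segment there is a point $u'$ with $u'_1=u_1$, and it satisfies $|u_2-u_2'|\le\delta N^3/2$. By convexity, $\hat u$ is within $\delta+O(1/N)$ of $\Omega$. Theorem 3.2 now gives $|U|-\ell_N=O(\delta N^5)$ for large $N$.

Within each $J$, the energies of the points of $U$ have at most three different gaps. So a run $E_i,\dots,E_{i+n}$ has the stated property unless its span contains an end of some $J$, or the energy of a point of $U$ that is not a level. Each such number affects at most $n+1$ runs. Let $\delta\to0$. $\square$

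Thus, in all the chains considered, almost every run of four consecutive gaps contains two that are exactly equal. For a Poisson process the ratios of gaps have continuous distributions. Hence the distinct levels do not have Poisson local statistics under any unfolding that is asymptotically linear on the scale of a few gaps.

We turn to (1.1), with $m$ finite. Let $\mu$ and $\sigma^2$ be the mean and variance of the eigenvalues, counted with multiplicity. Take $v$ uniformly distributed in Theorem 2.1. Each local energy has mean $\theta/2$, and those of disjoint bonds are independent. Therefore

$$\mu=\frac\theta2\sum_j\varepsilon(j),\qquad\sigma=O(N^{5/2}).$$

Conditioning on $v_1,\dots,v_{N-1}$ shows that $\sigma$ is at least a constant multiple of $\varepsilon(N-1)$. So $\sigma\to\infty$.

Let $\eta$ be the normal distribution function with mean $\mu$ and variance $\sigma^2$. As in [7], the normalized spacings are

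$$\xi_i=(\ell-1)\,\frac{\eta(E_{i+1})-\eta(E_i)}{\eta(E_\ell)-\eta(E_1)},$$

and $P_N(\xi)$ is the proportion of them that are at most $\xi$.

Define numbers $d_1,\dots,d_K$ as follows.

- For the HS chain, $K=1$ and $d_1=g$.
- For the FI chain with $\alpha/2=p/q$ in lowest terms, $K=1$ and $d_1=2/q$.
- For the FI chain with irrational $\alpha$, $K=\lfloor\frac\theta2(2^{1/3}-1)N^2\rfloor$. The $d_j$ are the gaps between the points $\alpha,2\alpha,\dots,K\alpha$ on $\mathbf R/2\mathbf Z$. They take at most three values.

Let $\bar d$ be their average, and put

$$\xi_*=\frac{(\ell-1)\,\bar d}{\sqrt{2\pi}\,\sigma},\qquad \log_+=\max(\log,0).$$

**Theorem 6.2.** *For each fixed $x>0$,*

$$1-P_N(x\xi_*)=\frac2{\sqrt\pi\,\xi_*}\left(\frac1K\sum_{j=1}^K\sqrt{\log_+\frac{d_j}{x\bar d}}+o(1)\right).$$

When $K=1$ and $x<1$, this is (1.1) with the scale given in [7].

*Proof.* Put $R=\sigma/\bar d$ and $a_j=\sqrt{2\log_+(d_j/x\bar d)}$. We must show that

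$$\#\{i\mid\xi_i>x\xi_*\}=2R\Bigl(\frac1K\sum_ja_j+o(1)\Bigr).\tag{6.1}$$

Both ends of the spectrum are at distance of order $N^3$ from $\mu$, so $\eta(E_\ell)-\eta(E_1)\to1$. A gap is therefore counted in (6.1) when $\eta$ increases across it by more than $(x+o(1))/(\sqrt{2\pi}R)$.

Fix $M\ge1$ and let $W=[\mu-M\sigma,\mu+M\sigma]$. The total increase of $\eta$ outside $W$ is at most $2e^{-M^2/2}$. So the number of counted gaps not contained in $W$ is at most $2+O(Re^{-M^2/2}/x)$.

Inside $W$ we compare the spectrum with a periodic set whose gaps in one period are $d_1,\dots,d_K$. When $K=1$, the two sets coincide by Theorems 5.1 and 5.3.

For irrational $\alpha$, energies in $W$ correspond to $\rho=\frac12+o(1)$ in (3.3). At $\rho=\frac12$ that interval has length $\frac\theta2(2^{1/3}-1)$. Theorem 3.2 then gives an interval of $K$ integers with the following property. Apart from $o(N^2)$ values of $u_1$, a number $\alpha u_1+2u_2\in W$ is a level exactly when $u_1$ lies in this interval. Each value of $u_1$ gives $O(M\sigma)$ points of $W$. So the two sets differ in $o(R)$ points, and this affects $o(R)$ gaps.

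In the periodic set, consider a gap of length $d_j$ starting at $\mu+t\sigma\in W$. Since $d_j\le2$ and $\sigma\to\infty$, the increase of $\eta$ across it is

$$\frac{d_j}{\sqrt{2\pi}\,\sigma}\,e^{-t^2/2}\,(1+o(1)),$$

uniformly in $j$ and $t$. It is counted when $t^2<2\log(d_j/x\bar d)+o(1)$. The $j$-th gap recurs with period $K\bar d\le2$, so it contributes

$$\frac{2R}K\bigl(\min(a_j,M)+o(1)\bigr).$$

Finally, if $a_j>M$, then

$$a_j-M\le e^{(a_j^2-M^2)/2}=e^{-M^2/2}\,\frac{d_j}{x\bar d}.$$

So replacing $\min(a_j,M)$ by $a_j$ changes the average over $j$ by at most $e^{-M^2/2}/x$. Letting first $N$ and then $M$ tend to infinity proves (6.1). $\square$

These results explain why the chains are exceptions to the Berry–Tabor prediction. By (3.1) and Theorem 3.2, once multiplicities are ignored, their levels are essentially the values of a linear form on the lattice points of a plane convex body. The spectrum of a two-dimensional harmonic oscillator has the same form. Oscillators were already excluded in [5], and their relation to the three-gap theorem is well known [19].

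One point is left open. We have not shown that the remainder in Theorem 5.1 is sharp. At the lower edge each distance from the ends occurs at most twice in a motif, which forces $s\ge ck^{3/2}$ for some $c>0$. This suggests that $k^{3/2}$ is the true size of the loss in Proposition 4.4.

**Conjecture.** *The remainder in Theorem 5.1 has exact order $N^{5/4}$.*
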